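\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\NM}{{\bf N}_{\rm Mod}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the linear sampling theorem\\ for a locally rough interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Li, Yang and Zhang on the linear sampling method for a locally rough,
penetrable interface in the plane. We deduce it from two properties of the modified near-field operator:
the operator is injective with a symmetric kernel, and it is the composition of the incident-field map with a compact operator.
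The proof needs no density lemma for incident fields, no solvability theory for the interior transmission problem
and no regularization theory. A second short argument, which also avoids these tools, gives the range test
underlying the method and recovers the particular densities chosen in the original proof.
\end{abstract}

\section{Introduction}

Two homogeneous media are separated by a curve that is straight outside a bounded set.
Time-harmonic point sources are placed on a segment above the curve, and the resulting fields are measured on the same segment.
The inverse problem is to find the curve from these data.

The linear sampling method (LSM) was introduced by Colton and Kirsch \cite{CK96} for bounded scatterers.
It was adapted to locally rough sound-soft surfaces in \cite{DLLY17} by means of an auxiliary surface.
Li, Yang and Zhang \cite{LYZ} treated penetrable interfaces. They compare the data with those of a known interface,
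so that the problem becomes one of finding the bounded region $D$ between the two curves.
Their main result \cite[Theorem 3.5]{LYZ} provides approximate solutions of a modified near-field equation whose norms blow up,
both when the sampling point approaches the interface from inside $D$ and when it lies outside $\ov D$.

The proof in \cite{LYZ} has four stages. First, a density lemma for incident fields is proved by boundary integral equations,
under an extra condition on the Dirichlet spectrum of $D$. Second, an inhomogeneous interior transmission problem is solved by appeal to \cite{CGH10}.
Third, a range test is derived, and the boundary blow-up is obtained from the $H^{1/2}$ norm of the Green's function.
Fourth, exterior points are treated by Tikhonov regularization and Picard's theorem, in the manner of \cite{CC03}.
The sequel \cite{LYZb}, which uses a flat reference interface and allows buried obstacles, also relies on the interior transmission problem,
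a range test and regularization. The textbook treatment of penetrable scatterers \cite{CCH16} likewise rests on a density lemma,
the interior transmission problem and a range test.

We show that the theorem requires none of these four stages. Dense range gives one approximate solution of the near-field equation.
Compactness gives densities whose incident fields have norm one in $D$ and whose data are arbitrarily small.
Adding a large multiple of such a density proves both parts of the theorem at once.

This proof also shows that an existence statement of this form does not by itself locate $D$.
The weakness of such statements is well known and motivated the work in \cite{A04,H08,AL09,AH14}.
We therefore also prove the range test that does locate $D$, together with the blow-up of the densities selected in \cite{LYZ}.
Here the density lemma is replaced by the remark that a certain null space is invariant under complex conjugation,
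and the interior transmission problem is replaced by an equation of the second kind.

The auxiliary interface, the modified operator and its factorization are due to \cite{LYZ}.
Our injectivity argument is the standard one, and it is used there too.
The factorization with a middle operator of the form identity plus compact, and the cut-off of the point source,
come from Kirsch's factorization method \cite[Chapter 4]{KG08}. The weak compactness step is as in \cite{CCH16}.
Our contribution is to show that these few elements suffice. No result of \cite{LYZ} is used.

Section \ref{sec2} sets up the direct problem, and Section \ref{sec3} proves the theorem.
Section \ref{sec4} contains the range test and is not needed for Section \ref{sec3}.

\section{The mathematical model}\label{sec2}

Let $f\in C^{2,\alpha}(\R)$ vanish for $|x_1|\ge M$. Denote its graph by $\G$, and the domains above and below $\G$ by $\Om_1$ and $\Om_2$.
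The wavenumber $\kappa$ equals $\kappa_j$ in $\Om_j$, where $\kappa_1$ and $\kappa_2$ are distinct positive constants.
Fix $r>M$ so large that $f(x_1)>-\sqrt{r^2-x_1^2}$ for $|x_1|<r$.
The auxiliary interface $\G_r$ is the line $x_2=0$ with the segment $|x_1|<r$ replaced by the lower half of the circle $|x|=r$.
Let $\Om_{1,r}$ and $\Om_{2,r}$ be the domains above and below $\G_r$, and let $\kappa_r=\kappa_j$ in $\Om_{j,r}$.
Then $D:=\Om_2\cap\Om_{1,r}$ is a bounded Lipschitz domain with connected exterior, and
\begin{equation}\label{contrast}
\kappa_r^2-\kappa^2=\eta\,{\bf 1}_D\quad\mbox{a.e.},\qquad \eta:=\kappa_1^2-\kappa_2^2\ne0.
\end{equation}
Functions in $L^2(D)$ are extended by zero. We call $\psi$ \emph{radiating} if it solves $(\Delta+\kappa^2)\psi=0$ outside a bounded set and
$\pa\psi/\pa|x|-{\rm i}\kappa\psi=o(|x|^{-1/2})$ uniformly as $|x|\to\infty$.
The notion is unchanged if $\kappa$ is replaced by $\kappa_r$.

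We use three known results. The first is the well-posedness of the direct problem, which is needed even to define the data.

\begin{itemize}
\item[(F1)] Let $k\in\{\kappa,\kappa_r\}$. For each compactly supported $h\in L^2(\R^2)$, the equation $(\Delta+k^2)\psi=-h$ has exactly one
radiating solution $\psi=R_kh\in H^2_{\rm loc}(\R^2)$. For every disc $B$, the map $R_k:L^2(B)\to H^2(B)$ is bounded.
See \cite{CZ99,BHY18,YLZ22}. (Existence and boundedness follow from uniqueness by the Fredholm alternative,
applied to the Lippmann--Schwinger equation for the flat interface. For the behavior of the flat Green's function at infinity, see \cite{LYZZ}.)
\item[(F2)] Let $q$ be bounded. An $H^2_{\rm loc}$ solution of $\Delta\psi+q\psi=0$ in a connected open set vanishes identically
if it vanishes on a nonempty open subset \cite[Section 17.2]{Ho85}.
\item[(F3)] If $\psi\in H^2(\R^2)$ vanishes outside $\ov D$, then $\psi|_D\in H_0^2(D)$ \cite[Theorems 3.29 and 3.33]{Mc00}.
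\end{itemize}

Let $\Phi(x,y)=\frac{\rm i}{4}H_0^{(1)}(\kappa_1|x-y|)$. The next lemma records the usual properties of the Green's functions.

\begin{lemma}\label{green}
Let $k\in\{\kappa,\kappa_r\}$. For each $y\in\R^2$, the equation $(\Delta+k^2)\psi=-\delta_y$ has a unique radiating solution
$G_k(\cdot,y)\in L^2_{\rm loc}(\R^2)$. The function $G_k-\Phi$ is continuous and symmetric on $\R^2\times\R^2$.
For a compactly supported complex measure $\mu$, the function $\int G_k(\cdot,y)\dd\mu(y)$ is the radiating solution of $(\Delta+k^2)\psi=-\mu$.
\end{lemma}

\begin{proof}
Let $y$ range over a compact set, and let $\chi\in C_0^\infty(\R^2)$ equal $1$ near that set. Then
$h_y:=(\Delta+k^2)(\chi\Phi(\cdot,y))+\delta_y$ is supported in ${\rm supp}\,\chi$ and depends continuously on $y$ in $L^2$.
Put $G_k(\cdot,y):=\chi\Phi(\cdot,y)+R_kh_y$. Every assertion except symmetry follows from (F1),
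interior regularity and the embedding $H^2_{\rm loc}\subset C(\R^2)$.

If $\psi$ is radiating and $\|\cdot\|_\rho$ is the $L^2$ norm on the circle $|x|=\rho$, then
\[
{\rm Im}\int_{|x|=\rho}\ov\psi\,\pa_\rho\psi\dd s\ \ge\ \min(\kappa_1,\kappa_2)\|\psi\|_\rho^2-o(1)\|\psi\|_\rho .
\]
By Green's theorem the left side is constant for large $\rho$, so $\|\psi\|_\rho$ stays bounded.
For $\psi_j=R_kh_j$, $j=1,2$, Green's theorem and the radiation condition now give
\[
\int_{\R^2}(h_1\psi_2-h_2\psi_1)\dd x=\lim_{\rho\to\infty}\int_{|x|=\rho}(\psi_1\pa_\rho\psi_2-\psi_2\pa_\rho\psi_1)\dd s=0.
\]
Since $h_1$ and $h_2$ are arbitrary, $G_k$ is symmetric.
\end{proof}

As in \cite{LYZ}, we write $u:=G_\kappa$ and $G_r:=G_{\kappa_r}$.
The scattered fields in $\Om_1$ are $u^{\rm s}=u-\Phi$ and $G_r^{\rm s}=G_r-\Phi$.

\section{The inverse scattering problem}\label{sec3}

Sources and receivers lie on the segment $\Sigma:=\{x:\ |x_1|<a,\ x_2=b\}$, where $a>0$ and $b>\max f$.
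For $g\in L^2(\Sigma)$, the modified near-field operator and the incident field are
\begin{align*}
(\NM g)(x)&:=\int_\Sigma\big(u^{\rm s}(x,y)-G_r^{\rm s}(x,y)\big)g(y)\dd s(y), && x\in\Sigma,\\
v_g(x)&:=\int_\Sigma G_r(x,y)g(y)\dd s(y), && x\in\R^2.
\end{align*}
The LSM studies the equation $\NM g=\ell_z$, where $z$ is the sampling point and $\ell_z:=G_r(\cdot,z)|_\Sigma$.
The singularity of $G_r$ is logarithmic, so $\ell_z\in L^2(\Sigma)$ for every $z\in\R^2$.

Define the bounded operator $H:L^2(\Sigma)\to L^2(D)$ by $Hg:=v_g|_D$, and let $X$ be the closure of its range.
Each $v\in X$ solves $(\Delta+\kappa_1^2)v=0$ in $D$. For $v\in L^2(D)$ set
\[
\psi_v:=-\eta R_\kappa v,\qquad Av:=\psi_v|_\Sigma .
\]
By (F1), the operator $A:L^2(D)\to L^2(\Sigma)$ is compact.
By Lemma \ref{green} and (\ref{contrast}), the function $\int_\Sigma u(\cdot,y)g(y)\dd s(y)-v_g$ is a radiating solution of
$(\Delta+\kappa^2)\psi=\eta Hg$. It therefore equals $\psi_{Hg}$, and so
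\begin{equation}\label{fact}
\NM=AH .
\end{equation}

Recall that $\kappa_1^2$ is a \emph{transmission eigenvalue} if there is a nonzero pair $(v,w)\in L^2(D)\times L^2(D)$ with
\begin{equation}\label{itp}
(\Delta+\kappa_1^2)v=0,\quad(\Delta+\kappa_2^2)w=0\quad\mbox{in }D,\qquad w-v\in H_0^2(D).
\end{equation}

\begin{lemma}\label{cont}
Let $E\subset\{x_2<b\}$ be compact with connected complement, and let $\psi$ be a radiating solution of $(\Delta+\kappa^2)\psi=0$ in $\R^2\setminus E$.
If $\psi=0$ on $\Sigma$, then $\psi=0$ in $\R^2\setminus E$.
\end{lemma}

\begin{proof}
The function $\psi$ is analytic near the line $x_2=b$, so it vanishes on the whole line.
The odd reflection of $\psi|_{\{x_2>b\}}$ is then an entire solution of the Helmholtz equation with wavenumber $\kappa_1$
that satisfies the Sommerfeld condition. By Rellich's lemma it is zero. Now apply (F2).
\end{proof}

\begin{lemma}\label{inj}
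The operator $H$ is injective. If $\kappa_1^2$ is not a transmission eigenvalue, then $A$ is injective on $X$ and $\NM$ has dense range.
\end{lemma}

\begin{proof}
Let $Hg=0$. The field $v_g$ is analytic in the connected set $\Om_{1,r}\setminus\ov\Sigma$ and vanishes in $D$.
Hence $v_g=0$ a.e.\ in $\Om_{1,r}$, and $g\dd s=-(\Delta+\kappa_1^2)v_g=0$ there.

Let $v\in X$ and $Av=0$. Lemma \ref{cont} with $E=\ov D$ and (F3) give $\psi_v|_D\in H_0^2(D)$.
In $D$ we have $(\Delta+\kappa_2^2)\psi_v=\eta v$ and $(\Delta+\kappa_2^2)v=-\eta v$.
Thus $(v,v+\psi_v)$ satisfies (\ref{itp}), which forces $v=0$.

By (\ref{fact}), $\NM$ is injective. Its kernel function is symmetric, so $\NM^*g=\ov{\NM\ov g}$.
Hence $\NM^*$ is injective too, and $\NM$ has dense range.
\end{proof}

We can now prove the theorem of Li, Yang and Zhang.

\begin{theorem}[{\cite[Theorem 3.5]{LYZ}}]\label{main}
Suppose that $\kappa_1^2$ is not a transmission eigenvalue, and let $\epsilon>0$.
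\begin{enumerate}
\item[1)] There are densities $g_{z,\epsilon}\in L^2(\Sigma)$, $z\in D$, with
$\|\NM g_{z,\epsilon}-\ell_z\|_{L^2(\Sigma)}<\epsilon$ and
\[
\|g_{z,\epsilon}\|_{L^2(\Sigma)}\to\infty,\qquad\|v_{g_{z,\epsilon}}\|_{L^2(D)}\to\infty\qquad\mbox{as }z\to\pa D\cap\G .
\]
\item[2)] For each $z\in\R^2\setminus\ov D$ there are densities $g^\delta_{z,\epsilon}\in L^2(\Sigma)$, $\delta>0$, with
$\|\NM g^\delta_{z,\epsilon}-\ell_z\|_{L^2(\Sigma)}<\epsilon+\delta$ and
\[
\|g^\delta_{z,\epsilon}\|_{L^2(\Sigma)}\to\infty,\qquad\|v_{g^\delta_{z,\epsilon}}\|_{L^2(D)}\to\infty\qquad\mbox{as }\delta\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H$ is injective, its range is infinite-dimensional. Choose $e_n\in L^2(\Sigma)$ such that the functions $He_n$ are orthonormal in $L^2(D)$.
They tend weakly to zero and $A$ is compact, so $\NM e_n=AHe_n\to0$ in norm.

Let $z\in\R^2$ and $L>0$. By Lemma \ref{inj} there is $g_0$ with $\|\NM g_0-\ell_z\|<\epsilon/2$.
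Put $t:=L+\|Hg_0\|$ and choose $n$ with $t\|\NM e_n\|<\epsilon/2$. Then $g:=g_0+te_n$ satisfies
\[
\|\NM g-\ell_z\|<\epsilon,\qquad \|H\|\,\|g\|\ \ge\ \|Hg\|\ \ge\ t-\|Hg_0\|=L .
\]
Take $L=1/{\rm dist}(z,\pa D)$ for 1), and $L=1/\delta$ for 2).
\end{proof}

\begin{remark}\label{rem}{\rm
No condition on the Dirichlet eigenvalues of $D$ was used, and 2) covers every exterior point, including those on or above the measurement line.
The construction works for every $z$, so the mere existence of large approximate solutions does not distinguish $D$ from its exterior.
The distinction is whether $\|v_g\|_{L^2(D)}$ \emph{can be kept bounded} as the residual tends to zero. We prove this next.}
\end{remark}

\section{The range test and the choice of densities}\label{sec4}

In this section the sampling point lies below the measurement line, that is, $z_2<b$.
This half-plane contains $\ov D$ and the whole interface. The restriction is needed to apply Lemma \ref{cont},
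and it is implicit in the continuation argument for \cite[Theorem 3.4]{LYZ}.

\begin{theorem}\label{range}
Suppose that $\kappa_1^2$ is not a transmission eigenvalue, and let $z_2<b$.
\begin{enumerate}
\item[1)] If $z\in D$, there is a unique $v^z\in X$ with $Av^z=\ell_z$. Moreover, $\|v^z\|_{L^2(D)}\to\infty$ as $z\to\pa D$.
\item[2)] If $z\notin D$, then $\ell_z\notin A(X)$, and $\|v_n\|_{L^2(D)}\to\infty$ for every sequence $v_n\in X$ with $Av_n\to\ell_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $S:L^2(D)\to L^2(\Sigma)$ by $Sh:=(R_{\kappa_r}h)|_\Sigma$. We first show that $A(X)={\rm Range}(S)$.

If $Sh=0$, then $R_{\kappa_r}h$ vanishes outside $\ov D$ by Lemma \ref{cont}.
Its complex conjugate is therefore radiating as well and equals $R_{\kappa_r}\ov h$. Hence $S\ov h=0$.
On the other hand, the symmetry of $G_r$ gives $H^*h=\ov{S\ov h}$.
It follows that $\ker S=\ker H^*=X^\perp$, so $S=SP$, where $P$ is the orthogonal projection onto $X$.

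The operator $Kv:=\psi_v|_D$ is compact on $L^2(D)$ by (F1).
By (\ref{contrast}) we have $(\Delta+\kappa_r^2)\psi_v=\eta(v+Kv)$, that is, $\psi_v=-\eta R_{\kappa_r}(v+Kv)$. Thus
\[
Av=-\eta\,S(I+PK)v\qquad\mbox{for }v\in X .
\]
By Lemma \ref{inj}, the operator $I+PK:X\to X$ is injective. By the Fredholm alternative it is onto.
Hence $A(X)=S(X)={\rm Range}(S)$.

Let $z\in D$, and let $\chi\in C_0^\infty(D)$ equal $1$ near $z$.
Then $(1-\chi)G_r(\cdot,z)=R_{\kappa_r}h$ with $h:=2\nabla\chi\cdot\nabla G_r(\cdot,z)+G_r(\cdot,z)\Delta\chi\in L^2(D)$.
Thus $\ell_z=Sh\in A(X)$. This gives $v^z$, which is unique by Lemma \ref{inj}.

Let $z\notin D$ and suppose that $\ell_z=Sh$. By Lemma \ref{cont}, $R_{\kappa_r}h=G_r(\cdot,z)$ outside $E=\ov D\cup\{z\}$.
As $x\to z$ from outside $E$, the left side stays bounded and the right side does not. Hence $\ell_z\notin A(X)$.
If $v_n\in X$ and $Av_n\to\ell_z$, a bounded subsequence of $(v_n)$ would have a weak limit point $v\in X$ with $Av=\ell_z$.
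This is impossible, so $\|v_n\|\to\infty$, which proves 2).

Finally, let $z_n\in D$ tend to $z\in\pa D$. Then $Av^{z_n}=\ell_{z_n}\to\ell_z$ by Lemma \ref{green}, and 2) gives $\|v^{z_n}\|\to\infty$.
\end{proof}

Theorem \ref{range} recovers the densities selected in \cite{LYZ}. For $z\in D$, take any $g_{z,\epsilon}$ with
$\|Hg_{z,\epsilon}-v^z\|<\epsilon/(1+\|A\|)$. Then
\[
\|\NM g_{z,\epsilon}-\ell_z\|<\epsilon,\qquad \|v^z\|-\epsilon\le\|Hg_{z,\epsilon}\|\le\|v^z\|+\epsilon .
\]
These densities satisfy part 1) of Theorem \ref{main}, and for fixed $z$ their incident fields stay bounded in $L^2(D)$ as $\epsilon\to0$.

For $z\notin D$ with $z_2<b$, take any $v^\delta\in X$ with $\|Av^\delta-\ell_z\|<\delta$.
Such elements exist by Lemma \ref{inj}, and the Tikhonov approximations used in \cite{LYZ} are one example.
Theorem \ref{range} gives $\|v^\delta\|\to\infty$ as $\delta\to0$.
Hence any $g^\delta_{z,\epsilon}$ with $\|Hg^\delta_{z,\epsilon}-v^\delta\|<\epsilon/(1+\|A\|)$ satisfies part 2) of Theorem \ref{main}.

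In particular, a point $z$ with $z_2<b$ belongs to $D$ if and only if there are densities $g_n$ with
$\NM g_n\to\ell_z$ and $\sup_n\|v_{g_n}\|_{L^2(D)}<\infty$.

\section{Conclusion}

The sampling theorem for a locally rough interface follows from the injectivity of $H$, the dense range of $\NM=AH$ and the compactness of $A$.
The range test requires in addition only the Fredholm alternative for $I+PK$ and the singularity of the point source.
The transmission eigenvalue hypothesis enters both proofs only through Lemma \ref{inj}.
The imaging algorithm of \cite{LYZ} is unchanged. As in that paper, we do not prove that the regularized densities it computes
have bounded incident fields for $z\in D$.

\end{document}
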